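\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{\mathbb F}
\def\CN{\mathbb C}
\def\eps{\varepsilon}
\def\finito{{\hspace*{\fill}\mbox{$\blacksquare$}}\medskip}

\begin{document}
\title{A packing proof of Bazzi's theorem\\ on the weight distribution of cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that every nonzero word in the dual of a binary linear code $Q$ of length $n$ has weight between $2t+1$ and $n-2t-1$. Bazzi proved that the weight distribution of a random coset of $Q$ is then close on average to the binomial distribution. We derive his theorem from Parseval's equality and the fact that a Hamming ball of radius $t$ contains at most one dual codeword. No linear programming, polynomial approximation, or Krawtchouk estimate is needed. The resulting bounds are also stronger: with $\eps=\left(\frac{2t}{n+2t}\right)^t$, the average $L_\infty$-distance is at most $\sqrt{\eps}$ and the average $L_1$-distance is at most $\sqrt{(n+1)\eps}$.
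\end{abstract}

\section{Introduction}

For a nonempty set $A\subset\F_2^n$, let $m_A(w)$ be the fraction of its elements having Hamming weight $w$. If $A$ is the whole space, this is the binomial distribution $B_n(w)=2^{-n}\binom{n}{w}$. A classical line of work compares $m_Q$ with $B_n$ for high-rate linear codes $Q$ under distance assumptions on the dual code $Q^\bot$ \cite{S71,KFL85,KL95}. At low rates, $m_Q$ can be far from $B_n$, as the Hadamard code shows. Bazzi \cite{Baz15} found that the approximation is restored by passing to a random coset.

A linear code has {\em bilateral minimum distance} at least $d$ if the weight $|z|$ of each nonzero codeword $z$ satisfies $d\le|z|\le n-d$. We write $U_n$ for the uniform distribution on $\F_2^n$ and $\mu_A$ for the uniform distribution on $A$. Parts (a)--(d) below are the bounds of Bazzi's main theorem, and Part (e) is the technical result from which he deduces them.

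\begin{theorem}[{\cite[Theorems 1.1 and 2.4]{Baz15}}]\label{bazzi}
Let $t\ge1$ be an integer, and let $Q\subsetneq\F_2^n$ be a linear code such that $Q^\bot$ has bilateral minimum distance at least $d=2t+1$. Then:
\begin{itemize}
\item[a)] $E_{u\sim U_n}\|m_{Q+u}-B_n\|_\infty\le\left(e\ln\frac{n}{2t}\right)^t\left(\frac{2t}{n}\right)^{t/2}$.
\item[b)] $E_{u\sim U_n}\|m_{Q+u}-B_n\|_\infty\le\sqrt2\,e^{-t/10}$.
\item[c)] If $t\ge3$, $E_{u\sim U_n}\|m_{Q+u}-B_n\|_1\le(2t+1)\left(e\ln\frac{n}{2t}\right)^t\left(\frac{2t}{n}\right)^{t/2-1}$.
\item[d)] If $t\ge3$, $E_{u\sim U_n}\|m_{Q+u}-B_n\|_1\le\sqrt2\,(n+1)e^{-t/10}$.
\item[e)] For each real $\theta$, the function $e_\theta(x)=e^{i\theta|x|}$ satisfies
\[
E_{u\sim U_n}\left|E_{\mu_{Q+u}}e_\theta-E_{U_n}e_\theta\right|^2\le
\min\left\{\left(e\ln\tfrac{n}{2t}\right)^{2t}\left(\tfrac{2t}{n}\right)^{t},\ 2e^{-t/5}\right\}.
\]
\end{itemize}
\end{theorem}

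Three earlier treatments are known to us. The original proof \cite{Baz15} computes the mean-square error in (e) using Parseval's equality and MacWilliams's identity. It then passes to a linear program, constructs dual solutions in three ranges of $\cos\theta$, and recovers the weight distribution by a discrete Fourier transform. Bazzi later simplified one part of this argument and extended the bounds from codes to probability distributions \cite{Baz17}.

The closest work is a further simplification by Derksen, Ivanov, Lee, and Viola \cite{DILV24}, which rests on bounds for Krawtchouk polynomials. Call a function on $\F_2^n$ {\em symmetric} if its value at $x$ depends only on $|x|$. They bound the average error for each symmetric function with values in $[-1,1]$ by $6(k/n)^{(k-1)/4}$, where $k=2t$ in the present setting. For fixed $t$, this is of order $n^{1/4-t/2}$, so it does not yield (a) or (e).

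\subsection{Contribution}

We give a short, self-contained proof of all parts of Theorem \ref{bazzi}. Throughout the paper, set
\[
\eps=\left(\frac{2t}{n+2t}\right)^t .
\]
We obtain the bound $\sqrt\eps$ in (a) and (b), the bound $\sqrt{(n+1)\eps}$ in (c) and (d), and the bound $\eps$ in (e). Thus one estimate covers both small and large dual distances, and the logarithmic factors disappear.

\subsection{Proof technique}

The Fourier transform of a symmetric function is constant on each weight level. Averaging over a coset of $Q$ retains only the Fourier coefficients indexed by $Q^\bot$. By sphere packing, $Q^\bot$ occupies at most an $\eps$-fraction of each nonzero level. Hence the mean-square error is at most an $\eps$-fraction of the squared norm of the function. The values of the Fourier coefficients never enter the argument.

Both ingredients are known. Computing the mean-square error by Parseval's equality is the first step in \cite{Baz15}, where the idea is traced to Viola \cite{Vio08}. Grouping Fourier coefficients by weight is standard; see \cite{DILV24} and the work on code smoothing \cite{DDRT22,PB23}. The packing estimate is a classical Johnson bound for constant-weight codes \cite{Joh62}, \cite[Chapter 17]{MS77}, and estimates of this kind have been used to bound the probability of undetected error \cite{KKL83}. Our contribution is to observe that this count replaces all the analytic estimates in the earlier proofs.

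\subsection{Paper outline}

Section \ref{results} states the bounds and reduces them, together with Theorem \ref{bazzi}, to a mean-square-error bound for symmetric functions. Section \ref{apps} gives applications. Section \ref{prelim} recalls the Fourier transform, and Section \ref{proof} proves the mean-square-error bound. Section \ref{compare} compares the result with those for probability distributions. The proof of Theorem \ref{bazzi} does not use Sections \ref{apps} and \ref{compare}.

\section{Statement of the main results}\label{results}

In this section, $Q$ and $t$ are as in Theorem \ref{bazzi}.

\begin{theorem}[$L_\infty$- and $L_1$-bounds]\label{norms}
We have
\[
E_{u\sim U_n}\|m_{Q+u}-B_n\|_\infty\le\sqrt\eps
\qquad\mbox{and}\qquad
E_{u\sim U_n}\|m_{Q+u}-B_n\|_1\le\sqrt{(n+1)\eps}.
\]
\end{theorem}

\begin{theorem}[Mean-square-error bound]\label{mse}
For each symmetric function $f:\F_2^n\to\CN$,
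\[
E_{u\sim U_n}\left|E_{\mu_{Q+u}}f-E_{U_n}f\right|^2\le\eps\,E_{U_n}|f|^2 .
\]
\end{theorem}

Theorem \ref{mse} is proved in Section \ref{proof}. The other statements follow from it directly.

\medskip\noindent
{\bf Proof of Theorem \ref{norms} using Theorem \ref{mse}:}
Taking $f$ to be the indicator function of the vectors of weight $w$ gives
\begin{equation}\label{level}
E_{u\sim U_n}|m_{Q+u}(w)-B_n(w)|^2\le\eps B_n(w).
\end{equation}
Summing over $w$, we get $E_{u\sim U_n}\|m_{Q+u}-B_n\|_2^2\le\eps$. By Cauchy--Schwarz, $E_{u\sim U_n}\|m_{Q+u}-B_n\|_2\le\sqrt\eps$. Finally, each $v\in{\mathbb R}^{n+1}$ satisfies $\|v\|_\infty\le\|v\|_2$ and $\|v\|_1\le\sqrt{n+1}\,\|v\|_2$.
\finito

\noindent
{\bf Proof of Theorem \ref{bazzi} using Theorems \ref{norms} and \ref{mse}:}
Since $Q^\bot$ contains a nonzero word, $n\ge2d>4t$. Hence $e\ln\frac{n}{2t}>1$ and $\frac{2t}{n+2t}<\frac13$, and so
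\[
\eps\le\left(\tfrac{2t}{n}\right)^t\le\left(e\ln\tfrac{n}{2t}\right)^{2t}\left(\tfrac{2t}{n}\right)^t
\qquad\mbox{and}\qquad
\eps\le3^{-t}\le2e^{-t/5}.
\]
Part (e) is now Theorem \ref{mse} with $f=e_\theta$. Taking square roots, Parts (a) and (b) follow from the first bound in Theorem \ref{norms}. Parts (c) and (d) follow from the second, since $\sqrt{n+1}\le n+1\le(2t+1)\frac{n}{2t}$.\footnote{Theorem 1.1 of \cite{Baz15} also notes that (a) and (c) are better than (b) and (d) when $d/n<\delta^*\approx0.003446$. This concerns only the right-hand sides. Let $\rho(x)=e^{11/10}\sqrt{x}\ln\frac1x$, which increases on $(0,e^{-2})$ and equals $1$ at $\delta^*$. The ratios of (a) to (b) and of (c) to (d) are at most $\rho(2t/n)^t$, because $\frac{2t+1}{2t}<\sqrt2$ for $t\ge3$. This is less than $1$ when $d/n<\delta^*$.}
\finito

\section{Applications}\label{apps}

Using (\ref{level}) one weight at a time improves the $L_1$-bound further.

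\begin{corollary}\label{sharp}
Under the hypotheses of Theorem \ref{bazzi}, $E_{u\sim U_n}\|m_{Q+u}-B_n\|_1\le\sqrt{(2+\pi\sqrt n)\,\eps}$.
\end{corollary}
{\bf Proof:}
By (\ref{level}), the left-hand side is at most $\sqrt\eps\sum_w\sqrt{B_n(w)}$. Let $q(w)=1+(2w-n)^2/n$, so that $\sum_wB_n(w)q(w)=2$. The function $1/q$ is unimodal, so $\sum_w1/q(w)$ is at most its maximum plus its integral over the real line, that is, $1+\frac\pi2\sqrt n$. Cauchy--Schwarz gives $\big(\sum_w\sqrt{B_n(w)}\big)^2\le2+\pi\sqrt n$.
\finito

Fix $t\ge1$ and let $n=2^r-1$ be large. The extended dual BCH code $Q$ has size $2(n+1)^t$, and its dual has bilateral minimum distance at least $2t+1$ \cite[Section 3]{Baz15}. For this code, we obtain average $L_\infty$-distance $O(n^{-t/2})$ and average $L_1$-distance $O(n^{1/4-t/2})$. The latter tends to zero even for $t=1$, the extended Hadamard code, where Theorem \ref{bazzi} gives no $L_1$-bound.

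These codes also show that $\eps$ in Theorem \ref{mse} is optimal up to a factor depending only on $t$. If $f$ is the indicator function of the zero vector, then $E_{\mu_{Q+u}}f$ equals $1/|Q|$ for $u\in Q$ and zero otherwise. The mean-square error is therefore $(|Q|^{-1}-2^{-n})E_{U_n}|f|^2$, and $|Q|^{-1}-2^{-n}=\Theta(n^{-t})$.

\section{Fourier transform preliminaries}\label{prelim}

The functions $\chi_z(x)=(-1)^{\sum_ix_iz_i}$, for $z\in\F_2^n$, are an orthonormal basis with respect to $U_n$. Thus each $f:\F_2^n\to\CN$ can be written as $f=\sum_z\widehat f(z)\chi_z$, where $\widehat f(z)=E_{U_n}f\chi_z$. In particular, $\widehat f(0)=E_{U_n}f$. We use three standard facts.
\begin{itemize}
\item[i)] {\em Parseval's equality:} $E_{U_n}|f|^2=\sum_z|\widehat f(z)|^2$.
\item[ii)] $E_{\mu_Q}\chi_z$ equals $1$ if $z\in Q^\bot$ and $0$ otherwise. Indeed, a nonzero linear form on $Q$ takes the values $0$ and $1$ equally often.
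\item[iii)] If $f$ is symmetric, then $\widehat f(z)$ depends only on $|z|$. Indeed, $f(x)\chi_z(x)$ is unchanged when the same permutation is applied to the coordinates of $x$ and $z$.
\end{itemize}

\section{Proof of Theorem \ref{mse}}\label{proof}

Let $A_w$ be the number of words of weight $w$ in $Q^\bot$.

\begin{lemma}[Packing]\label{pack}
For $1\le w\le n$, we have $A_w\le\eps\binom nw$.
\end{lemma}
{\bf Proof:}
We may assume that $2t<w<n-2t$, since otherwise $A_w=0$.

Suppose that $w\le n/2$. Pick a uniformly random vector $y$ of weight $w-t$, and flip a uniformly random set of $t$ of its $n-w+t$ zeros. By symmetry, the result $z$ is uniform among the vectors of weight $w$. Given $y$, there are $\binom{n-w+t}{t}$ equally likely outcomes. Any two of them are at distance at most $2t$, so at most one lies in $Q^\bot$. Using $\binom mt\ge(m/t)^t$, we get
\[
\frac{A_w}{\binom nw}=\Pr[z\in Q^\bot]\le\binom{n-w+t}{t}^{-1}\le\left(\frac{t}{n/2+t}\right)^t=\eps .
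\]
If $w>n/2$, argue in the same way, starting from $y$ of weight $w+t$ and flipping $t$ of its $w+t\ge n/2+t$ ones.
\finito

\noindent
{\bf Proof of Theorem \ref{mse}:}
Since $\chi_z(x+u)=\chi_z(x)\chi_z(u)$, Fact (ii) gives
\[
E_{\mu_{Q+u}}f-E_{U_n}f=\sum_{z\ne0}\widehat f(z)\,(E_{\mu_Q}\chi_z)\,\chi_z(u)=\sum_{z\in Q^\bot\setminus\{0\}}\widehat f(z)\chi_z(u).
\]
By Fact (iii), we can write $\widehat f(z)=a_{|z|}$. Applying Parseval's equality in the variable $u$, then Lemma \ref{pack}, and then Parseval's equality for $f$, we conclude that
\[
E_{u\sim U_n}\left|E_{\mu_{Q+u}}f-E_{U_n}f\right|^2=\sum_{w=1}^nA_w|a_w|^2\le\eps\sum_{w=0}^n\binom nw|a_w|^2=\eps\,E_{U_n}|f|^2 .
\]
\finito

\section{Comparison with results for probability distributions}\label{compare}

The results of \cite{Baz17,DILV24} do not require linearity. Our argument extends to their setting if Bessel's inequality is used in place of packing. The orthogonality involved is the one behind Rao's bound for orthogonal arrays \cite{Rao47}.

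\begin{theorem}\label{dist}
Let $t\ge1$ be an integer, and let $\mu$ be a probability distribution on $\F_2^n$ with $E_\mu\chi_z=0$ for all nonzero $z$ such that $|z|\le2t$ or $|z|\ge n-2t$. Then each symmetric $f:\F_2^n\to\CN$ satisfies
\[
E_{u\sim U_n}\left|E_{x\sim\mu}f(x+u)-E_{U_n}f\right|^2\le\eps\,E_{U_n}|f|^2 .
\]
\end{theorem}
{\bf Proof:}
Repeat Section \ref{proof} with $A_w=\sum_{|z|=w}(E_\mu\chi_z)^2$. The only step to check is the one in Lemma \ref{pack} where at most one outcome lies in $Q^\bot$. Fix $y$. Distinct outcomes $z,z'$ satisfy $0<|z+z'|\le2t$, so $E_\mu\chi_z\chi_{z'}=0$. Their characters are therefore orthonormal in $L^2(\mu)$. Bessel's inequality for the constant function $1$ shows that the sum of $(E_\mu\chi_z)^2$ over all outcomes $z$ is at most $1$, as required.
\finito

The hypothesis in \cite{DILV24} is that $E_\mu\chi_z=0$ for all nonzero $z$ with $|z|\le k$ or $|z|\ge n-k$. For $2\le k\le n$ and $|f|\le1$, Theorem \ref{dist} with $t=\lfloor k/2\rfloor$ bounds the average error by $\sqrt\eps\le(k/n)^{\lfloor k/2\rfloor/2}$. This recovers their bound without the factor $6$, and it improves the exponent by $1/4$ when $k$ is even.

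\end{document}
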